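\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Cc}{\mathcal{C}}

\title[Fekete points on real manifolds: a short proof]
{A short proof of the equidistribution rate for Fekete points on real manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
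Let $X$ be a projective manifold with a positive line bundle, and let $K\subset X$ be a compact real submanifold, possibly with corners, which is generic in the sense of Cauchy-Riemann geometry. Vu proved that the Fekete points of $K$ equidistribute at a polynomial rate, by attaching analytic discs to $K$ through a Bishop-type equation. We give a short proof in which no such equation is solved. Our discs are explicit polynomials of degree one or two. They only pass close to $K$, and the resulting error is absorbed into the constant being estimated. The argument needs $\Cc^1$ smoothness in place of $\Cc^5$.
\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2010}: 32U15.

\tableofcontents

\section{Introduction}

This note gives an elementary proof of a theorem of Vu \cite{Vu} on the speed at which Fekete points of a real submanifold approach equilibrium. We begin with the case of the unit sphere $\Sb^n\subset\R^{n+1}$, which can be stated without complex geometry.

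Let $K\subset \Sb^n$ be compact. Take a basis $s_1,\dots,s_{N_k}$ of the space $\mathcal P_k(K)$ of restrictions to $K$ of real polynomials of degree at most $k$. If $(x_1,\dots,x_{N_k})$ maximizes $|\det[s_i(x_j)]|$ over $K^{N_k}$, then $\mu_k:=N_k^{-1}\sum_j\delta_{x_j}$ is called a \emph{Fekete measure of order $k$}. We compare it with the equilibrium measure $\mu_{eq}$ of $K$, defined in Section \ref{sec_reg}, by means of the distances
$$\dist_\gamma(\mu,\mu'):=\sup\big\{|\langle\mu-\mu',v\rangle| :\ v \text{ smooth},\ \|v\|_{\Cc^\gamma}\le 1\big\},\qquad \gamma>0.$$

\begin{theorem}\label{th_sphere}
Let $K$ be a compact nondegenerate $\Cc^1$-piecewise submanifold of $\Sb^n$ of dimension $n$ (see Definition \ref{def_piecewise}). For each $\epsilon>0$ there is $c_\epsilon>0$ such that all Fekete measures of $K$ satisfy
$$\dist_1(\mu_k,\mu_{eq})\le c_\epsilon k^{-1/60+\epsilon}.$$
If $K=\Sb^n$, then $\mu_{eq}$ is the normalized volume and $1/60$ can be replaced by $1/36$.
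\end{theorem}

This contains \cite[Th.~1.1 and 1.2]{Vu}. The first exponent is given there as $1/72$, although the regularity theorem of that paper also yields $1/60$ for piecewise smooth $K$.

We pass to the general setting. Let $X$ be a connected projective manifold of dimension $n$. Let $(L,h_0)$ be a line bundle on $X$ with a smooth Hermitian metric whose first Chern form $\omega_0$ is K\"ahler. Let $K\subset X$ be compact, let $\phi$ be a continuous real function on $K$, and let $s_1,\dots,s_{N_k}$ now be a basis of $H^0(X,L^k)$. A \emph{Fekete configuration of order $k$} for $(K,\phi)$ is a point of $K^{N_k}$ at which
$$\big|\det[s_i(p_j)]\big|_{h_0}\, e^{-k\phi(p_1)-\dots-k\phi(p_{N_k})}$$
is maximal. Its \emph{Fekete measure} is $\mu_k:=N_k^{-1}\sum_j\delta_{p_j}$.

By a convex polyhedron we mean a finite intersection of closed half-spaces. Its dimension is that of its affine hull.

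\begin{definition}\label{def_piecewise}
A nonempty subset $K$ of a real manifold is a \emph{nondegenerate $\Cc^1$-piecewise submanifold of dimension $m$} if each of its points lies in a $\Cc^1$ chart $(W,\Psi)$ such that $\Psi(K\cap W)$ is the trace on $\Psi(W)$ of a finite union of convex polyhedra of dimension $m$. A point near which $K$ is a $\Cc^1$ submanifold without boundary is \emph{regular}, and the other points of $K$ are \emph{singular}.

If the ambient manifold is $X$, we call $K$ \emph{generic} if no tangent space of $K$ at a regular point, and no limit of such spaces, lies in a complex hyperplane of the tangent space of $X$.
\end{definition}

This is the definition of genericity given by Marinescu and Vu \cite{MV}. The wording in \cite{Vu} mentions only regular points, but the condition on limits is used in the proof (Subsection 4.2 there), and the underlying regularity theorem is false without it, see Remark \ref{re_generic}. We claim nothing for sets which violate this condition. The main result is the following; with $\Cc^5$ in place of $\Cc^1$, its first two assertions are \cite[Th.~1.4]{Vu}.

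\begin{theorem}\label{th_main}
Let $K$ be a compact generic nondegenerate $\Cc^1$-piecewise submanifold of $X$. Let $0<\alpha<1$, $\phi\in\Cc^\alpha(K)$ and $0<\gamma\le2$. There is $c>0$ such that every Fekete measure $\mu_k$ of order $k\ge2$ for $(K,\phi)$ satisfies
$$\dist_\gamma\big(\mu_k,\mu_{eq}(K,\phi)\big)\le c\,k^{-\beta\gamma}(\log k)^{3\beta\gamma},\qquad \beta=\frac{\alpha}{48+24\alpha}\cdot$$
If $K$ has no singular point, one can take $\beta=\alpha/(24+12\alpha)$. In all cases, one can take $\beta=\alpha'/(24+12\alpha')$ for any $\alpha'\in(0,\alpha]$ with $\alpha'<1/2$.
\end{theorem}

The weak convergence of $\mu_k$ is due to Marzo and Ortega-Cerd\`a \cite{MO} for the sphere, and to Berman, Boucksom and Witt Nystr\"om \cite{BBW} for arbitrary non-pluripolar compact sets. Lev and Ortega-Cerd\`a \cite{LO} found the optimal rate for $K=X$ and smooth positively curved metrics. Dinh, Ma and Nguyen \cite{DMN} obtained a rate whenever H\"older weights on $K$ have H\"older continuous envelopes. The task in \cite{Vu}, and here, is to prove this property for generic submanifolds.

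Vu does so with families of analytic discs partly attached to $K$. They solve a Bishop-type equation with parameters, and corners require an additional control parameter. Sadullaev and Zeriahi \cite{SZ} also use Bishop's equation, to show that the unweighted extremal function of a compact generic $\Cc^2$ submanifold of $\C^n$ without boundary is Lipschitz. For $\Cc^1$ submanifolds they note that pluriregularity follows from work of Edigarian and Wiegerinck \cite{EW}. Nguyen \cite{Ng} and Ahn \cite{Ahn} reduce the regularity of weighted envelopes to a local H\"older property of $K$. That property still has to be verified, and the reduction loses in the exponent.

Our observation is that the discs need not be attached to $K$. Consider the best constant $A$ in the H\"older estimate to be proved. A disc which misses $K$ by a small fraction of its size produces an error which is a small fraction of $A$. This leads to an inequality $A\le A/2+C$. Discs attached to a tangent cone of $K$ are therefore enough, and these can be written down.

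Several ingredients are borrowed. The passage from $K$ to $X$ by extending the weight comes from \cite{DMN,Vu}. Applying the two-constants theorem on the lines $\zeta\mapsto x+\zeta y$ is classical for $\R^n\subset\C^n$, and the use of squares at corners is suggested by \cite[Subsec.~3.3]{Vu}. The absorption is modelled on the freezing of coefficients in Schauder theory \cite[Ch.~6]{GT}. Apart from textbook facts, we quote only the two results of \cite{DMN} on which \cite{Vu} also rests. No result on real submanifolds is used.

Section \ref{sec_reg} proves the regularity of $K$ and the two theorems above, assuming the existence of the discs. Section \ref{sec_discs} constructs them.

\section{H\"older regularity of envelopes on generic submanifolds}\label{sec_reg}

Distances and balls $B(p,r)$ in $X$ refer to the metric $\omega_0$, and $dd^c=\frac i\pi\partial\bar\partial$. A function $\psi\not\equiv-\infty$ on $X$ is \emph{$\omega_0$-p.s.h.} if $\psi+\rho$ is plurisubharmonic for every local potential $\rho$ of $\omega_0$. For $K$ compact and $\phi$ continuous on $K$, put
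$$\phi_K:=\sup\{\psi:\ \psi \text{ is $\omega_0$-p.s.h. and } \psi\le\phi \text{ on } K\}.$$
This envelope is bounded exactly when $K$ is non-pluripolar \cite[Ch.~9]{GZ}. In that case its upper semicontinuous regularization $\phi_K^*$ is $\omega_0$-p.s.h., and the \emph{equilibrium measure} is
$$\mu_{eq}(K,\phi):=\frac{(\omega_0+dd^c\phi_K^*)^n}{\int_X\omega_0^n}\cdot$$
The norm of $\Cc^\alpha(K)$ is the sum of the sup-norm and the $\alpha$-H\"older constant.

\begin{definition}[\cite{DMN}]
Let $\alpha,\alpha'\in(0,1)$. A non-pluripolar compact set $K$ is \emph{$(\Cc^\alpha,\Cc^{\alpha'})$-regular} if $\phi\mapsto\phi_K$ maps bounded subsets of $\Cc^\alpha(K)$ into bounded subsets of $\Cc^{\alpha'}(X)$.
\end{definition}

\begin{theorem}[{\cite[Th.~1.5 and 2.7]{DMN}}]\label{th_DMN}
Let $\alpha,\alpha'\in(0,1)$.

$(a)$ Let $K$ be $(\Cc^\alpha,\Cc^{\alpha'})$-regular, $\phi\in\Cc^\alpha(K)$ and $0<\gamma\le2$. There is $c>0$ such that all Fekete measures of order $k\ge2$ for $(K,\phi)$ satisfy
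$$\dist_\gamma\big(\mu_k,\mu_{eq}(K,\phi)\big)\le c\,k^{-\beta\gamma}(\log k)^{3\beta\gamma},\qquad\beta=\frac{\alpha'}{24+12\alpha'}\cdot$$

$(b)$ The manifold $X$ is $(\Cc^\alpha,\Cc^\alpha)$-regular.
\end{theorem}

From now on $K$ is as in Theorem \ref{th_main}. We set $\ell:=1$ if $K$ has no singular point, and $\ell:=2$ otherwise.

\begin{theorem}\label{th_reg}
The set $K$ is non-pluripolar, and it is $(\Cc^\alpha,\Cc^\alpha)$-regular for every $\alpha\in(0,1/\ell)$.
\end{theorem}

For $\alpha'\le\alpha$, the inclusion of $\Cc^\alpha(K)$ in $\Cc^{\alpha'}(K)$ is bounded. Hence $K$ is $(\Cc^\alpha,\Cc^{\alpha'})$-regular whenever $0<\alpha'\le\alpha<1$ and $\alpha'<1/\ell$. This includes the pairs $(\alpha,\alpha/2)$ and, for $\ell=1$, $(\alpha,\alpha)$ of \cite[Th.~2.3]{Vu}. Theorem \ref{th_main} then follows from Theorem \ref{th_DMN}$(a)$: the exponent $\alpha/(48+24\alpha)$ corresponds to $\alpha'=2\alpha/(4+\alpha)$, which is less than $\alpha/2$.

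The geometry of $K$ enters only through the next proposition, proved in Section \ref{sec_discs}. We write $\overline\D_R:=\{\zeta\in\C:|\zeta|\le R\}$.

\begin{proposition}\label{pro_discs}
There is $c_0\ge1$ with the following property. For all $R>1$ and $\eta>0$ there is $r>0$ such that, whenever $p\in K$, $z\in X$ and $0<\delta:=\dist(z,p)<r$, some holomorphic map $f$ from a neighborhood of $\overline\D_R$ to $X$ satisfies

$(i)$ $f(i)=z$;

$(ii)$ $\dist(f(\zeta),p)\le c_0R^\ell\delta$ for $\zeta\in\overline\D_R$;

$(iii)$ $\dist(f(t),K)\le\eta\delta$ for $t\in[-R,R]$.
\end{proposition}

On these discs we use the following form of the two-constants theorem.

\begin{lemma}\label{le_two}
Let $R>1$, $a\in\R$ and $b\ge0$. Let $u$ be subharmonic, or identically $-\infty$, near $\overline\D_R$. If $u\le a$ on $[-R,R]$ and $u\le a+b$ on $\overline\D_R$, then $u(i)\le a+2b/R$.
\end{lemma}

\begin{proof}
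The harmonic polynomial $h(\zeta):=2\Im\zeta/R+\Re(\zeta^2)/R^2$ is nonnegative on $\R$, and $h(Re^{i\theta})=1+2\sin\theta\,(1-\sin\theta)\ge1$ for $0\le\theta\le\pi$. By the maximum principle, $u\le a+bh$ on the upper half-disc. Finally, $h(i)\le2/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_reg}]
We use two standard facts about $X$. First, a finite cover by coordinate balls gives $r_0,c_1>0$ such that on each ball $B(p,r_0)$ the form $\omega_0$ has a smooth potential $\rho_p$ with $|\rho_p|\le c_1\dist(\cdot,p)$. Second, for each $s>0$ there is $\kappa(s)>0$ such that
\begin{equation}\label{eq_sup}
\sup_X\psi\le\sup_{B(p,s)}\psi+\kappa(s)\qquad\text{for all $p\in X$ and all $\omega_0$-p.s.h. $\psi$.}
\end{equation}
Indeed, $\int_X(\sup_X\psi-\psi)\,\omega_0^n$ is bounded independently of $\psi$ \cite[Ch.~8]{GZ}, and the volume of $B(p,s)$ is bounded below independently of $p$.

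Fix $\alpha\in(0,1/\ell)$. Since $\ell\alpha<1$, we can choose $\eta\in(0,1)$ and $R>1$ so that, with $\Lambda:=c_0R^\ell$,
\begin{equation}\label{eq_choice}
\eta^\alpha=\frac14\qquad\text{and}\qquad\frac{2\Lambda^\alpha}{R}\le\frac14\cdot
\end{equation}
Take $r$ from Proposition \ref{pro_discs}, and decrease it so that $r\le1$ and $\Lambda r<r_0$. Let $\|\phi\|_{\Cc^\alpha(K)}\le M$ and put
$$C:=\max\big\{\kappa(\eta r)\,r^{-\alpha},\ 2\Lambda(M+c_1)\big\}.$$

Consider an $\omega_0$-p.s.h. function $\psi$ with $\psi<\phi$ on $K$. Let $A\ge0$ be the smallest constant such that
\begin{equation}\label{eq_A}
\psi(z)\le\phi(p)+A\dist(z,p)^\alpha\qquad\text{for all } z\in X,\ p\in K.
\end{equation}
It is finite. Indeed, $\psi$ is upper semicontinuous and bounded above, and the compact set $\{(z,p)\in X\times K:\psi(z)\ge\phi(p)\}$ does not meet the diagonal. We claim that \eqref{eq_A} also holds with $A/2+C$ in place of $A$. To see this, fix $z$ and $p$ with $\delta:=\dist(z,p)>0$.

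If $\delta\ge r$, then \eqref{eq_sup} with $s=\eta r$ and \eqref{eq_A} give
$$\psi(z)\le\phi(p)+A(\eta r)^\alpha+\kappa(\eta r)\le\phi(p)+(A/4+C)\,\delta^\alpha.$$

If $\delta<r$, let $f$ be the disc of Proposition \ref{pro_discs}. By $(ii)$ and \eqref{eq_A},
$$\psi\circ f\le\phi(p)+A\Lambda^\alpha\delta^\alpha\qquad\text{on }\overline\D_R.$$
For $t\in[-R,R]$, property $(iii)$ provides $q\in K$ with $\dist(f(t),q)\le\eta\delta$, and then $\dist(q,p)\le2\Lambda\delta$. Applying \eqref{eq_A} to the pair $(f(t),q)$, we get
$$\psi(f(t))\le\phi(q)+A\eta^\alpha\delta^\alpha\le\phi(p)+(2\Lambda M+A/4)\,\delta^\alpha.$$
Moreover $|\rho_p\circ f|\le c_1\Lambda\delta^\alpha$ on $\overline\D_R$. Thus Lemma \ref{le_two} applies to $u:=(\psi+\rho_p)\circ f$ with
$$a=\phi(p)+(2\Lambda M+A/4+c_1\Lambda)\,\delta^\alpha,\qquad b=A\Lambda^\alpha\delta^\alpha.$$
By \eqref{eq_choice} we have $2b/R\le A\delta^\alpha/4$, so
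$$\psi(z)=u(i)-\rho_p(z)\le a+2b/R+c_1\Lambda\delta^\alpha\le\phi(p)+(A/2+C)\,\delta^\alpha.$$

The claim is proved, and the minimality of $A$ gives $A\le A/2+C$, that is, $A\le2C$. Applying this to $\psi-\epsilon$ and letting $\epsilon\to0$, we see that every $\omega_0$-p.s.h. function $\psi$ with $\psi\le\phi$ on $K$ satisfies
$$\psi\le\tilde\phi:=\min_{p\in K}\big[\phi(p)+2C\dist(\cdot,p)^\alpha\big]\qquad\text{on }X.$$
Conversely, $\psi\le\tilde\phi$ implies $\psi\le\phi$ on $K$. Therefore $\phi_K=\tilde\phi_X$. In particular $\phi_K$ is bounded, so $K$ is non-pluripolar. The function $\tilde\phi$ has $\alpha$-H\"older constant at most $2C$, and $|\tilde\phi|\le M+2C(\operatorname{diam}X)^\alpha$. Since $C$ depends on $\phi$ only through $M$, Theorem \ref{th_DMN}$(b)$ bounds $\|\phi_K\|_{\Cc^\alpha(X)}$ in terms of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_sphere}]
As in \cite{Vu}, let $X$ be the quadric $z_0^2+\dots+z_n^2=z_{n+1}^2$ in $\P^{n+1}$, and let $L=\mathcal O(1)|_X$ with the Fubini-Study metric. The sphere is the set of real points of $X$, so $K$ is generic in $X$. By definition, $\mu_{eq}=\mu_{eq}(K,0)$.

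In the chart $z_{n+1}=1$, the sections of $L^k$ are the restrictions of polynomials of degree at most $k$. They are determined by their values on the non-pluripolar set $K$, so a real basis of $\mathcal P_k(K)$ gives a complex basis of $H^0(X,L^k)$. The norm of the section $z_{n+1}$ is constant on $\Sb^n$. Hence the two notions of Fekete measure agree for $\phi=0$. Apply Theorem \ref{th_main} with $\gamma=1$ and $\alpha'=\alpha$ close to $1/2$, or with $\alpha$ close to $1$ if $K=\Sb^n$. In the latter case $\mu_{eq}$ is invariant under the orthogonal group, so it is the normalized volume.
\end{proof}

\begin{remark}\label{re_generic}\rm
Genericity at regular points alone does not imply regularity. Let $X=\P^2$ and $\omega_0=dd^c\rho$ on $\C^2$, where $\rho(z,w)=\frac12\log(1+|z|^2+|w|^2)$. Put
$$K:=\{(x+iy,e^{-1/x}):0\le x,y\le1\},\qquad\phi:=x-\rho,$$
with $e^{-1/0}:=0$. This is a smoothly embedded square, and its tangent planes are totally real for $x>0$. For $0<s\le1$, the function $s^2\log|w|+2s-\rho$ extends to an $\omega_0$-p.s.h. function on $\P^2$. It is at most $\phi$ on $K$, because $2s-s^2/x\le x$. Taking $s=1/\log(1/|w|)$ for small $w\ne0$ gives
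$$\phi_K(0,w)\ge\frac1{\log(1/|w|)}-\rho(0,w),\qquad\text{whereas}\qquad\phi_K(0,0)\le0.$$
So $\phi_K$ is not H\"older continuous.
\end{remark}

\section{Analytic discs almost attached to $K$}\label{sec_discs}

The model is the curve with coordinates $(x_j+\zeta y_j)^\ell$, where $x_j,y_j\in\R$. It can be made to pass through any point of $\C^n$ at $\zeta=i$. It maps $\R$ into $\R^n$, and into $[0,\infty)^n$ if $\ell=2$. We use this curve in a basis formed by directions which point into $K$.

\begin{proof}[Proof of Proposition \ref{pro_discs}]
By compactness, it suffices to treat the points $p\in K$ in a neighborhood of a given $p_0\in K$, provided that this neighborhood does not depend on $R$ or $\eta$. We work in holomorphic coordinates near $p_0$ and use the Euclidean distance, which affects only the constants.

Take a chart $\Psi$ at $p_0$ as in Definition \ref{def_piecewise}, and restrict $\Psi^{-1}$ to the affine hull of each polyhedron through $\Psi(p_0)$. Near $p_0$, this represents $K$ as a finite union of pieces $F(P\cap U)$. Here $U\subset\R^m$ is an open ball centered at $0$, the map $F:U\to\C^n$ is a $\Cc^1$ embedding with $F(0)=p_0$, and $P\ni0$ is a convex polyhedron with nonempty interior in $\R^m$. If $\ell=1$, we take instead a single piece with $P=\R^m$. It is enough to fix one piece and to consider $p=F(a)$ with $a\in P$ close to $0$. Shrinking $U$, we may assume that $dF$ is uniformly continuous on $U$, with modulus of continuity $\varpi$.

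The interior points of $P$ which lie on none of the other affine hulls are dense in $P$, and $F$ sends those near $0$ to regular points of $K$. By genericity, $dF_0(\R^m)$ therefore spans $\C^n$ over $\C$. Since $P$ spans $\R^m$, there are $b_1,\dots,b_n\in P$ such that the vectors $dF_0(b_j)$ form a complex basis of $\C^n$. Put
$$e_j(a):=dF_a(b_j-a),\qquad 1\le j\le n.$$
By continuity, there are a ball $U'\Subset U$ centered at $0$ and a constant $c\ge1$ such that, for $a\in U'$ and $\lambda\in\C^n$, we have $|b_j-a|\le c$ and
\begin{equation}\label{eq_basis}
c^{-1}\sum_j|\lambda_j|\le\Big|\sum_j\lambda_je_j(a)\Big|\le c\sum_j|\lambda_j|.
\end{equation}

Let $p=F(a)$ with $a\in P\cap U'$, and let $\delta=|z-p|<r$. Every complex number has an $\ell$-th root, so there are real numbers $x_j,y_j$ with $z-p=\sum_j(x_j+iy_j)^\ell e_j(a)$. Define
$$\lambda_j(\zeta):=(x_j+\zeta y_j)^\ell,\qquad f(\zeta):=p+\sum_j\lambda_j(\zeta)\,e_j(a).$$
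Then $f(i)=z$, which is $(i)$. On $\overline\D_R$ we have $|x_j+\zeta y_j|\le2R|x_j+iy_j|$, so \eqref{eq_basis} gives
\begin{equation}\label{eq_size}
\sum_j|\lambda_j(\zeta)|\le4cR^\ell\delta\qquad\text{and}\qquad|f(\zeta)-p|\le4c^2R^\ell\delta.
\end{equation}
For $r$ small, $f(\overline\D_R)$ thus stays in the coordinate chart, and $(ii)$ holds with $c_0=4c^2$.

For $t\in[-R,R]$ the numbers $\lambda_j(t)$ are real, and we set
$$a_t:=a+\sum_j\lambda_j(t)(b_j-a)\in\R^m.$$
By \eqref{eq_size}, $|a_t-a|\le c_0R^\ell\delta$, so $a_t\in U$ for $r$ small. We also have $a_t\in P$. For $\ell=1$ this is trivial. For $\ell=2$ the $\lambda_j(t)$ are nonnegative, and their sum is at most $1$ for $r$ small, so $a_t$ is a convex combination of $a,b_1,\dots,b_n$. Hence $F(a_t)\in K$.

Since $f(t)=F(a)+dF_a(a_t-a)$, the mean value inequality yields
$$\dist(f(t),K)\le|F(a_t)-F(a)-dF_a(a_t-a)|\le\varpi(c_0R^\ell r)\,c_0R^\ell\delta.$$
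This is at most $\eta\delta$ once $r$ is small enough, which gives $(iii)$. None of the conditions imposed on $r$ depends on $a$ or $z$.
\end{proof}

\end{document}
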